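\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Level}{\textsc{Level}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oh}{\mathcal{O}}

\title{Machine Augmentation in Stochastic Scheduling\\ on Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the scheduling of stochastic jobs on unrelated machines so as to minimize the expected total weighted completion time. The known performance guarantees grow linearly in $\Delta$, the largest squared coefficient of variation of a processing time. We ask how much machine augmentation it takes to do better: a policy receives $k$ copies of every machine and is compared with an optimal adaptive policy that has one. For arbitrary distributions and any fixed $\varepsilon>0$, we give a polynomial-time $\Oh(\Delta^{\varepsilon})$-approximation with $\Oh(1/\varepsilon+\log\log\Delta)$ copies. With $\Oh(\log\log\Delta)$ copies we obtain the guarantee $\Delta^{o(1)}$, for which policies that assign the jobs in advance need almost logarithmically many. We also prove that $\Omega(1/\varepsilon)$ copies are necessary unless $\mathrm{NP}\subseteq\mathrm{BPP}$, even for restricted assignment with two-point distributions. Thus no constant number of copies removes the polynomial dependence on $\Delta$, whereas a doubly logarithmic number does.
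\end{abstract}

\section{Introduction}

Assigning jobs to heterogeneous machines so that they finish early on average is a basic task in scheduling. Often the duration of a job is only known through a probability distribution. If jobs cannot be interrupted, a single job that turns out to be very long can then hold up everything that was planned behind it. This risk is the main obstacle to good approximation guarantees in stochastic scheduling.

We consider the problem $R\,||\,\E[\sum w_jC_j]$. There are $m$ machines and a set $\J$ of $n$ jobs. Job $j$ has a weight $w_j>0$, and it must be processed without interruption on one machine. On machine $i$ it takes a random time $P_{ij}\ge 0$ with mean $\mu_{ij}$. Some pairs $(i,j)$ may be forbidden. The processing times of different jobs are independent, and their distributions have finite support and are listed in the input. We write $\Delta$ for the largest value of $\operatorname{Var}[P_{ij}]/\mu_{ij}^2$.

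A solution is a \emph{non-anticipatory policy}~\cite{MRW84}. It decides over time which job to start on which idle machine, and it learns a processing time only by watching the job run. Its cost is $\E[\sum_j w_jC_j]$, where $C_j$ is the completion time of $j$. The least cost of a policy is denoted by $\OPT$. A policy is \emph{polynomial-time} if all of its decisions in a run can be computed in time polynomial in the input length.

Skutella, Sviridenko and Uetz~\cite{SSU16} gave an $\Oh(\Delta)$-approximation for this problem, and a factor of $n$ is easy to achieve. Escaping the linear dependence on $\Delta$ is a long-standing goal of the area. To our knowledge, the published progress on it is confined to identical machines. In this work we attack the problem on unrelated machines by machine augmentation, and we ask how much of it is needed.

\begin{definition}[$k$-copy policy]
A \emph{$k$-copy policy} is a non-anticipatory policy for the instance in which every machine is replaced by $k$ identical copies. It is an \emph{$\alpha$-approximation} if its cost is at most $\alpha\cdot\OPT$, where $\OPT$ refers to the original instance.
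\end{definition}

The copies need not be additional hardware. A machine that can keep $k$ jobs open and share its time among them simulates $k$ copies with a slowdown of $k$. So $k$ can also be read as the number of unfinished jobs that a machine is able to hold.

\subparagraph{Related Work}
With deterministic processing times, the problem is APX-hard~\cite{HSW01} and has constant-factor approximations, such as the $\frac32$-approximation of Skutella~\cite{Sku01}. For stochastic jobs on identical machines, M\"ohring, Schulz and Uetz~\cite{MSU99} obtained guarantees linear in $\Delta$. On unrelated machines, Skutella, Sviridenko and Uetz~\cite{SSU16} achieve $\frac{3+\Delta}{2}+\varepsilon$ with a \emph{fixed assignment policy}, which distributes the jobs at time zero. They also show that this class of policies loses a factor $\Omega(\Delta)$. The online policies of Gupta, Moseley, Uetz and Xie~\cite{GMUX20} and of J\"ager~\cite{Jae22} have guarantees linear in $\Delta$ as well.

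Guarantees that do not involve $\Delta$ are known for identical machines and unit weights. Im, Moseley and Pruhs~\cite{IMP15} gave an $\Oh(\log^2n+m\log n)$-approximation. They also obtained a constant factor with $(1+\varepsilon)m$ machines when $m=\Omega(\log n)$, which is the closest earlier use of machine augmentation that we know of. For Bernoulli jobs, Gupta, Moseley and Zhou~\cite{GMZ23} achieved $\tilde{\Oh}(\sqrt m)$. In quasi-polynomial time, Antoniadis, Hoeksma, Schewior and Uetz~\cite{AHSU25} achieved $\Oh(\log n)$, and Hwang~\cite{Hwa26} gave an approximation scheme. Moseley, Pruhs, Uetz and Zhou~\cite{MPUZ26} proved that computing $\OPT$ exactly is \#P-hard.

Several of our tools come from elsewhere. Geometrically growing phases are standard for min-sum objectives~\cite{HSSW97}. Encoding the random outcomes on a resource by one hidden exponential threshold is a device from online matching with stochastic rewards~\cite{MP12}. Failure probabilities that are squared from level to level drive the analysis of balanced allocations~\cite{ABKU99}, and witness trees are a standard method there~\cite{Voe03}. In stochastic scheduling, Sagnol and Schmidt genannt Waldschmidt~\cite{SS21} showed that reassigning unstarted jobs in rounds squares the remaining load on identical machines. We use this squaring effect in both of our proofs.

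\subparagraph{Our Contribution}
Let $\Lambda$ stand for $\min\{\Delta,n\}$, raised to a large constant if it is smaller. We present a polynomial-time policy that uses $\Oh(1/\varepsilon+\log\log\Lambda)$ copies and is an $\Oh(\Lambda^\varepsilon+\operatorname{polylog}\Lambda)$-approximation, for arbitrary weights and distributions (Theorem~\ref{thm:upper}). In particular, $\Oh(\log\log\Lambda)$ copies give the guarantee $\Lambda^{o(1)}$. Adaptivity is essential for this: a fixed assignment loses a factor $\Delta^{1-o(1)}$ as long as $k=o(\log\Delta/\log\log\Delta)$ (Observation~\ref{obs:fixed}).

We then show that constant augmentation does not suffice for any efficient policy. For every fixed $k$, no polynomial-time $k$-copy policy is an $\Oh(\Lambda^{1/(100k)})$-approximation unless $\mathrm{NP}\subseteq\mathrm{BPP}$ (Theorem~\ref{thm:lower}). Hence the number of copies needed for the guarantee $\Oh(\Lambda^\varepsilon)$ lies between $\Omega(1/\varepsilon)$ and $\Oh(1/\varepsilon+\log\log\Lambda)$. We do not determine whether the additive term is necessary.

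\subparagraph{Organization}
Section~\ref{sec:upper} describes and analyzes the policy. Section~\ref{sec:lower} contains the hardness result, and Section~\ref{sec:conclusion} lists open questions. The appendix collects the probabilistic tools, the routine proofs and the notation.

\section{Upper Bound}\label{sec:upper}

In this section, $\Lambda:=\max\{\Lambda_0,\min\{\lceil\Delta\rceil,n\}\}$ for a sufficiently large absolute integer constant $\Lambda_0$. Thus $\Delta\le\Lambda$ or $n\le\Lambda$. Logarithms are binary.

\begin{theorem}\label{thm:upper}
For every $\varepsilon\in(0,1]$, which may depend on the instance, there is a randomized polynomial-time $k$-copy policy with $k=\Oh(1/\varepsilon+\log\log\Lambda)$ that is an $\Oh(\Lambda^{\varepsilon}+\log^{18}\Lambda)$-approximation. The hidden constants are absolute.
\end{theorem}

The policy works in short slots, and it assigns the jobs of each slot by a linear program. This program limits the risk that a machine receives a long job. Whenever a machine has lost a few copies to long jobs, it moves up one \emph{level}, and its allowed risk is squared. High levels are therefore doubly exponentially rare, and $\Oh(\log\log\Lambda)$ levels suffice. The main point is that these restrictions cost little. We show that an optimal policy is subject to similar restrictions, at least as often, because it loses its only copy of a machine to the first long job.

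We assume $\mu_{ij}>0$ for all pairs, since a job with $\mu_{ij}=0$ can be completed at time zero. As a last resort, the policy uses the following assignment. The proof is in Appendix~\ref{app:upper}.

\begin{lemma}\label{lem:fixed}
One can compute in polynomial time an assignment of the jobs to the machines, and an order on each machine, with the following property. Let $D_j$ be the sum of the mean processing times of $j$ and its predecessors on its machine. Then $\sum_j w_jD_j\le 2\Lambda\cdot\OPT$.
\end{lemma}

Next we fix the parameters. Put
\[
\gamma:=\Big\lceil\max\{\Lambda^{\varepsilon/9},(1200\log\Lambda)^2\}\Big\rceil,
\qquad
\omega:=\lceil\log\Lambda/\log\gamma\rceil .
\]
Then $\gamma\le\Lambda\le\gamma^{\omega}$ and $\omega\le\min\{\lceil 9/\varepsilon\rceil,\log\Lambda\}$. Let
\[
c_0:=1,\qquad c_1:=(24\omega)^{-4},\qquad c_{\ell+1}:=\max\{c_\ell^2,1/\Lambda\}\quad(\ell\ge1),
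\]
and let $L=\Oh(\log\log\Lambda)$ be the first index with $c_L=1/\Lambda$. A level $\ell<L$ has the \emph{budget} $b_\ell:=12\sqrt{c_\ell}/\gamma$ and a \emph{quota} $Q_\ell$, where $Q_0:=140\omega$ and $Q_\ell:=8$ for $\ell\ge1$. We set $b_L:=0$ and $Q:=4\omega+\sum_{\ell<L}Q_\ell$.

Let $T_t:=\gamma^{3t}$ for $t\in\mathbb Z$, and let $t_0$ be the largest integer with $T_{t_0}\le\min_{ij}\mu_{ij}$. For $t\ge t_0$, \emph{phase} $t$ is the time interval $[T_t,T_{t+1})$. It deals with the jobs in $\J_t:=\{j: D_j>T_t\}$. When the phase is clear, we write $T=T_t$. A job started in this phase is \emph{long} if its processing time exceeds $T$, and \emph{short} otherwise. We put
\[
q_{ij}:=\Pro(P_{ij}>T),\qquad \nu_{ij}:=\E[P_{ij}\mid P_{ij}\le T].
\]
The pair $(i,j)$ is \emph{admissible} if $\mu_{ij}\le T$ and $q_{ij}\le\gamma^{-3}$. Consider a set $S$ of jobs, a set $Z$ of machines, and levels $\boldsymbol\ell\in\{0,\dots,L\}^m$. The program $\mathrm{LP}(S,Z,\boldsymbol\ell)$ has a variable $x_{ij}\ge0$ for every admissible pair with $j\in S$, $i\notin Z$ and $\ell_i<L$. It reads
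\[
\min\ \sum_{j\in S}w_j\Big(1-\sum_i x_{ij}\Big)
\quad\text{s.t.}\quad
\sum_i x_{ij}\le1\ \ \forall j,\qquad
\sum_j q_{ij}x_{ij}\le b_{\ell_i},\quad
\sum_j \nu_{ij}x_{ij}\le 2T\ \ \forall i.
\]
Its optimal value $V(S,Z,\boldsymbol\ell)$ is non-decreasing in $\boldsymbol\ell$.

\begin{definition}[Policy \Level]\label{def:policy}
Every machine has one \emph{reserve copy} and two \emph{banks} of $Q+4\omega$ copies each. The phases are grouped into \emph{windows} of $\omega$ consecutive phases, and the windows use the two banks alternately.
\begin{enumerate}
\item At the start of a window, all levels are set to $0$. A machine is \emph{stale} for this window if a copy in the current bank is still busy at this time. Let $Z$ be the set of stale machines.
\item Phase $t$ begins with $\gamma$ consecutive \emph{slots} of length $\gamma T$. Every job of $\J_t$, started or not, is put into one of them independently and uniformly at random.
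\item In a slot with job set $S$, the policy computes an optimal solution $x$ of $\mathrm{LP}(S,Z,\boldsymbol\ell)$ for the current levels. Independently of the other jobs, each unstarted $j\in S$ joins the queue of machine $i$ with probability $x_{ij}$, and no queue with the remaining probability.
\item A machine starts the jobs in its queue one after another. Each runs on a copy in the current bank that has had no long job in this window. The machine moves on as soon as the job is complete or has run for time $T$. It \emph{abandons} the rest of the queue once $4\omega$ jobs of the slot were long, or more than $(\gamma-1)T$ time units of the slot have passed.
\item After the slot, a machine at level $\ell<L$ moves to level $\ell+1$ if it has started at least $Q_\ell$ long jobs while at level $\ell$ in this window. It moves to level $L$ if it has started at least $Q$ long jobs in the whole window.
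\item Let $t_j$ be the least $t$ with $T_t\ge D_j$. If $j$ is unstarted at time $T_{t_j}$, it is handed to the reserve copy of its machine from Lemma~\ref{lem:fixed}. That copy processes its jobs as early as possible in the order of the lemma.
\end{enumerate}
\end{definition}

A machine that receives jobs in a slot is not stale and has had fewer than $Q$ long jobs in the window. So the copy required in step~4 exists and is idle. At the end of a slot, it is known which of the jobs started in it are long. The policy uses $2(Q+4\omega)+1=\Oh(1/\varepsilon+\log\log\Lambda)$ copies. It runs in polynomial time, since $\J_t$ is non-empty for polynomially many $t\geq t_0$ and $\gamma\le\max\{\Lambda_0,n\}$.

Fix an optimal policy. Let $C_j^*$ be the completion time of $j$ under this policy, and let $i^*(j)$ be the machine of $j$. Define
\[
W(T):=\sum_j w_j\,\Pro(C^*_j>T),\qquad U(T):=\sum_j w_j\,\Pro(\mu_{i^*(j)j}>T).
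\]
The central lemma compares one phase of \Level\ with these quantities. We write $w(S)$ for the total weight of a set $S$.

\begin{lemma}\label{lem:phase}
Let $R_t$ be the expected weight of the jobs in $\J_t$ that are still unstarted when phase $t$ ends. Then
$R_t\le 2\gamma^3\,W(T_t)+U(T_t)+\frac4\Lambda\,w(\J_t)$.
\end{lemma}

We first derive the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $u_{jt}$ be the probability that $j$ is not started before phase $t$. If $j$ is started in a phase $t<t_j$, then it starts before $T_{t+1}$ on a machine with $\mu_{ij}\le T_t$. This case contributes at most $2T_{t+1}u_{jt}$ to $\E[C_j]$. The set of jobs handed to the reserve copies is determined without observing the processing time of any of them. So the case that $j$ is one of them contributes at most $(T_{t_j}+D_j)u_{jt_j}\le 2T_{t_j}u_{jt_j}$. Hence $\E[C_j]\le2\sum_{t=t_0}^{t_j}T_{t+1}u_{jt}$. Since $t_j\ge t+1$ means $j\in\J_t$, we obtain
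\begin{equation}\label{eq:cost}
\sum_j w_j\E[C_j]\ \le\ 2\gamma^3\,T_{t_0}\,w(\J)+2\gamma^6\sum_{t\ge t_0}T_tR_t .
\end{equation}
We have $T_{t_0}w(\J)\le\OPT$. For any $a\ge0$, the sum of all $T_t<a$ is at most $2a$. Moreover, $\E[C_j^*]\ge\E[\mu_{i^*(j)j}]$, as the machine of $j$ is chosen before its processing time is seen. Together with Lemma~\ref{lem:fixed}, this gives
\[
\sum_t T_tW(T_t)\le2\,\OPT,\qquad
\sum_t T_tU(T_t)\le2\,\OPT,\qquad
\sum_t T_t\,w(\J_t)\le4\Lambda\,\OPT .
\]
By Lemma~\ref{lem:phase}, the right-hand side of~\eqref{eq:cost} is $\Oh(\gamma^9)\cdot\OPT=\Oh(\Lambda^\varepsilon+\log^{18}\Lambda)\cdot\OPT$.
\end{proof}

We now turn to Lemma~\ref{lem:phase}. Let $X_1,\dots,X_m$ be independent exponential random variables with mean one. Define the \emph{hidden level} of machine $i$ as
\[
\lambda_i:=\big|\{\ell\in\{1,\dots,L\}: X_i<c_\ell\}\big| .
\]
Then $\Pro(\lambda_i\ge\ell)=1-e^{-c_\ell}\ge c_\ell/2$ for $1\le \ell\le L$. The first step turns the optimal policy into fractional assignments that respect the hidden levels.

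\begin{lemma}\label{lem:relax}
Fix a phase. There are numbers $y_{ij}=y_{ij}(\boldsymbol\lambda)\ge0$, which vanish unless $(i,j)$ is admissible and $\lambda_i<L$, such that
\begin{equation}\label{eq:relax}
\sum_i y_{ij}\le1\ \ \forall j,\qquad \sum_j q_{ij}y_{ij}\le2c_{\lambda_i},\quad \sum_j\nu_{ij}y_{ij}\le2T\ \ \forall i,
\end{equation}
and such that every job $j$ satisfies
\begin{equation}\label{eq:missing}
\E\Big[1-\sum_i y_{ij}\Big]\le2\gamma^3\,\Pro(C_j^*>T)+\Pro(\mu_{i^*(j)j}>T)+\frac1\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Call $-\ln(1-q_{ij})\in[q_{ij},\infty]$ the \emph{hazard} of $j$ on $i$. We generate a run of the optimal policy as follows. Suppose that it starts $j$ on a machine $i$ that has had no long job yet. We declare $j$ long if the total hazard of the jobs started on $i$, including $j$, exceeds $X_i$. Otherwise we declare it short. Then we draw its processing time afresh from the corresponding conditional distribution. On a machine that has had a long job, processing times are drawn afresh without conditioning.

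Given the past, the unused part of $X_i$ on a machine without a long job is again exponential with mean one. So $j$ is declared long with probability $q_{ij}$, and the run has the correct distribution. Note that no job started by time $T$ follows a long job on its machine. For admissible pairs with $\lambda_i<L$, let
\[
y_{ij}:=\Pro\big(i^*(j)=i\text{ and }C_j^*\le T\ \big|\ \boldsymbol\lambda\big).
\]

The first constraint in~\eqref{eq:relax} is clear. The jobs completed on $i$ by time $T$ are short, so their total hazard is at most $X_i$. We have $\E[X_i\mid\lambda_i=0]=1+c_1\le2$, and $X_i<c_{\lambda_i}$ if $\lambda_i\ge1$. This gives the second constraint.

For the third one, condition on $X=(X_1,\dots,X_m)$. Let $I_{ij}$ indicate that $j$ is started on $i$ by time $T$ and declared short. Then $\sum_jI_{ij}P_{ij}\le2T$. Since $I_{ij}$ is determined before the processing time is drawn, $\E[I_{ij}P_{ij}\mid X]=\nu_{ij}\E[I_{ij}\mid X]$. Averaging over $X$ given $\boldsymbol\lambda$ yields the constraint.

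Finally, the left-hand side of~\eqref{eq:missing} is at most the total probability of four events:
\begin{itemize}
\item[(i)] $C_j^*>T$;
\item[(ii)] $\mu_{i^*(j)j}>T$;
\item[(iii)] $j$ is started by time $T$ on a machine $i$ with $q_{ij}>\gamma^{-3}$;
\item[(iv)] $j$ is started by time $T$ on a machine $i$ with $X_i<1/\Lambda$.
\end{itemize}
Given (iii), job $j$ is long with probability more than $\gamma^{-3}$, and then (i) occurs. So (iii) has probability at most $\gamma^3\,\Pro(C_j^*>T)$. Event (iv) requires that the unused part of $X_{i^*(j)}$ is below $1/\Lambda$ when $j$ is started. Given the past, this has probability at most $1/\Lambda$.
\end{proof}

The second step shows that the levels of \Level\ are no higher than the hidden ones. From now on, we draw new processing times for every unstarted job in every slot, and we use them only if the job is started in that slot. This does not change the distribution of the schedule.

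\begin{lemma}\label{lem:dominate}
Fix a window. Condition on the history before it and on the job sets of all its slots. Then the level vector at the beginning of any slot of the window is stochastically dominated by $\boldsymbol\lambda$.
\end{lemma}

\begin{proof}
Let $Y_{i\ell s}$ be independent Poisson variables with mean $2b_\ell$, one for each machine $i$, each level $\ell<L$ and each of the $\omega\gamma$ slots $s$ of the window. In a slot, an unstarted job $j$ joins the queue of $i$ and is long there with probability $x_{ij}q_{ij}$. These probabilities sum to at most $\gamma^{-3}\le\frac18$ over $i$, and to at most $b_{\ell_i}$ over $j$. We apply Lemma~\ref{lem:poisson} slot by slot, conditionally on the past. It yields a coupling in which a machine $i$ that is at level $\ell<L$ in slot $s$ starts at most $Y_{i\ell s}$ long jobs in that slot.

Let $H_i:=\sum_{\ell,s}(Y_{i\ell s}-1)_+$. If $H_i<4\omega$ and some $\ell<L$ satisfies $\sum_sY_{i\ell s}<Q_\ell$, let $\tilde\lambda_i$ be the least such $\ell$. Otherwise let $\tilde\lambda_i:=L$. The variables $\tilde\lambda_i$ are independent.

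We claim that the level of $i$ never exceeds $\tilde\lambda_i$. Assume $\tilde\lambda_i<L$. If $s$ is the last slot that $i$ spends at level $\ell$, it starts at most $Q_\ell-1+Y_{i\ell s}$ long jobs at this level. So it starts at most $\sum_\ell Q_\ell+H_i<Q$ long jobs in total, and the second rule of step~5 never applies. The first rule does not apply at level $\tilde\lambda_i$. This proves the claim.

It remains to show $\Pro(\tilde\lambda_i\ge\ell)\le c_\ell/2$ for $1\le\ell\le L$. The event $\tilde\lambda_i\ge\ell$ implies that $\sum_sY_{i,\ell-1,s}\ge Q_{\ell-1}$ or $H_i\ge4\omega$. The sum is a Poisson variable with mean $24\omega\sqrt{c_{\ell-1}}$, and we apply Lemma~\ref{lem:tails}(a). For $\ell=1$, the sum reaches its quota with probability at most $(24e/140)^{140\omega}\le2^{-140\omega}\le c_1/4$. For $\ell\ge2$, we have $24\omega=c_1^{-1/4}\le c_{\ell-1}^{-1/4}$. So the mean is at most $c_{\ell-1}^{1/4}$, and the probability is at most $c_{\ell-1}^2/8!\le c_\ell/4$.

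For $H_i$ we use Lemma~\ref{lem:tails}(d), which applies because $2b_\ell\sqrt\gamma\le1$. Since $\sum_\ell c_\ell\le2$,
\[
\E\big[\gamma^{H_i/2}\big]\le\exp\Big(\sum_{\ell,s}(2b_\ell)^2\sqrt\gamma\Big)\le\exp\Big(\frac{1152\,\omega}{\sqrt\gamma}\Big)\le e .
\]
Markov's inequality gives $\Pro(H_i\ge4\omega)\le e\gamma^{-2\omega}\le e/\Lambda^2\le c_\ell/4$.
\end{proof}

Two other things can go wrong, and both are rare. The proof is in Appendix~\ref{app:upper}.

\begin{lemma}\label{lem:rare}
\textup{(a)} A job that joins a queue in a slot is abandoned with conditional probability at most $1/\Lambda$.
\textup{(b)} A given machine is stale in a given window with probability at most $1/\Lambda$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
Let $S_1,\dots,S_\gamma$ be the job sets of the slots of phase $t$, and let $\boldsymbol\ell^{(s)}$ be the level vector at the beginning of slot $s$. A job that remains unstarted has joined no queue or has been abandoned. By Lemma~\ref{lem:rare}(a), Lemma~\ref{lem:dominate} and the monotonicity of $V$,
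\begin{equation}\label{eq:Rt}
R_t\le\sum_s\E\big[V(S_s,Z,\boldsymbol\ell^{(s)})\big]+\frac{w(\J_t)}\Lambda
\le\sum_s\E\big[V(S_s,Z,\boldsymbol\lambda)\big]+\frac{w(\J_t)}\Lambda ,
\end{equation}
where $\boldsymbol\lambda$ is independent of $Z$ and of the sets $S_s$.

We construct a solution of $\mathrm{LP}(S_s,Z,\boldsymbol\lambda)$ from $y=y(\boldsymbol\lambda)$. Call machine $i$ \emph{overloaded} in slot $s$ if $\sum_{j\in S_s}q_{ij}y_{ij}>b_{\lambda_i}$. For $j\in S_s$, set $x_{ij}:=0$ if $i$ is stale or overloaded in slot $s$, and $x_{ij}:=y_{ij}$ otherwise. This solution is feasible by~\eqref{eq:relax}.

Fix $\boldsymbol\lambda$, a job $j\in\J_t$ and a machine $i$ with $\lambda_i<L$, and write $c=c_{\lambda_i}$. We claim that $i$ is overloaded in the slot of $j$ with probability at most $1/\Lambda$. If $c\le\gamma^{-2}$, then $2c\le b_{\lambda_i}$ and $i$ is never overloaded. Otherwise, job $j$ contributes at most $\gamma^{-3}\le\sqrt c/\gamma$ to the sum, so the other jobs must contribute at least $11\sqrt c/\gamma$. Their contributions are independent, lie in $[0,\gamma^{-3}]$, and have total mean at most $2c/\gamma\le2\sqrt c/\gamma$. As $11\ge4e$, Lemma~\ref{lem:tails}(b) bounds the probability by $2^{-11\sqrt c\,\gamma^2}\le2^{-\gamma}\le1/\Lambda$.

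With Lemma~\ref{lem:rare}(b), we obtain $\E[x_{ij}\mid\boldsymbol\lambda]\ge(1-2/\Lambda)\,y_{ij}$. Now~\eqref{eq:missing} gives
\[
\sum_s\E\big[V(S_s,Z,\boldsymbol\lambda)\big]\le\sum_{j\in\J_t}w_j\Big(\E\Big[1-\sum_iy_{ij}\Big]+\frac2\Lambda\Big)\le2\gamma^3W(T)+U(T)+\frac3\Lambda\,w(\J_t).
\]
Inserting this into~\eqref{eq:Rt} completes the proof.
\end{proof}

\section{Lower Bound}\label{sec:lower}

In this section we show that the term $1/\varepsilon$ in Theorem~\ref{thm:upper} cannot be avoided. Our instances have \emph{restricted assignment}: every job has a set of allowed machines, and it has the same processing time on all of them.

\begin{theorem}\label{thm:lower}
Let $k\ge1$ be fixed. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time $k$-copy policy is an $\Oh\big(\max\{\Delta,n\}^{1/(100k)}\big)$-approximation. This holds even for restricted assignment with two-point distributions.
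\end{theorem}

We reduce from hypergraph coloring. A coloring of the vertices with $g$ colors is \emph{rainbow} if every edge contains all $g$ colors. A vertex set is \emph{independent} if it contains no edge.

\begin{theorem}[Guruswami and Lee~\cite{GL18}]\label{thm:GL}
For all fixed integers $g,\chi\ge2$, it is NP-hard to distinguish the following two cases for a hypergraph $G=(V,E)$ whose edges have at most $2g$ vertices: $G$ has a rainbow coloring with $g$ colors, or $V$ cannot be covered by $\chi$ independent sets.
\end{theorem}

Vertices will become groups of machines, and edges will become groups of jobs. The jobs come in $k+1$ stages, which a good policy must handle one after another. A rainbow coloring arranges the machines in layers, and each layer squares the probability that a job is left over. If the chromatic number is large, then every stage occupies one more copy on all machines of many jobs, until no copy is left.

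To connect jobs with machines we need a small pseudorandom family of tuples. It combines expander walks with pairwise independence, and it is constructed in Appendix~\ref{app:lower}.

\begin{lemma}\label{lem:design}
Fix $K\ge2$. Let $p$ be a sufficiently large prime, $M:=p^2$ and $A:=\mathbb Z_p^2$. In time polynomial in $M$, one can construct a multiset $\D$ of tuples in $A^K$ with $M^3\le|\D|\le M^4$ such that:
\begin{itemize}
\item[\textup{(a)}] any two coordinates of a uniformly random tuple of $\D$ are independent and uniform;
\item[\textup{(b)}] for all $A_1,\dots,A_K\subseteq A$, the fraction of tuples in $A_1\times\dots\times A_K$ is at least $\prod_r\frac{|A_r|}{M}-KM^{-1/(20K)}$.
\end{itemize}
\end{lemma}

Choose a constant $g\ge2$ such that $K:=2g$ satisfies $2^g-2\ge40(k+1)K^{k+2}$. Let $G$ be a hypergraph from Theorem~\ref{thm:GL} with $\chi=k+1$. We may assume that $|V|+|E|$ is large in terms of $k$. Put $z:=(|V|+|E|)^3$. By Bertrand's postulate, there is a prime $p$ such that $M=p^2$ satisfies $z^{2^g-2}\le M\le z^{2^g-1}$. Let $\D$ be as in Lemma~\ref{lem:design}, and set
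\[
\sigma:=\big\lfloor M^{1/(2k+2)}\big\rfloor,\qquad
B:=\sigma^{2k+2},\qquad
d:=\frac{|E||\D|}{M},\qquad
q:=\frac1{(k+1)\,z\,d}.
\]
Note that $B\le M\le d$.

\begin{definition}[Instance $I_G$]
The machines are the pairs in $V\times A$. There is one job for each \emph{stage} $s\in\{0,\dots,k\}$, each edge $e=\{v_1,\dots,v_{|e|}\}$ and each tuple $(a_1,\dots,a_K)\in\D$. This job is allowed on the machines $(v_r,a_r)$ for $r\le|e|$, and it has weight $\sigma^{-2s}$. With probability $q$ it is \emph{long} and takes time $\sigma^{2s}/d+B$. Otherwise it takes time $\sigma^{2s}/d$.
\end{definition}

The instance can be built in polynomial time. It has $n=(k+1)|E||\D|\le M^5$ jobs, and $\Delta\le1/q\le M^5$. By Lemma~\ref{lem:design}(a), at most $d$ jobs of each stage are allowed on a given machine, and at most $d/M$ of them are allowed on both of two given machines. The theorem rests on the following two lemmas.

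\begin{lemma}\label{lem:yes}
If $G$ has a rainbow coloring with $g$ colors, then $\OPT\le z|\D|$.
\end{lemma}

\begin{lemma}\label{lem:no}
If $V$ cannot be covered by $k+1$ independent sets, then every $k$-copy policy has $\sum_jw_jC_j\ge\sigma^{1/4}\cdot z|\D|$ with probability at least $\frac34$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that such a policy exists. On $I_G$ its guarantee is $\Oh(M^{1/(20k)})$. For large $M$, this is less than $\frac14\sigma^{1/4}$, because $\sigma^{1/4}=\Omega(M^{1/(16k)})$. Simulate the policy once on $I_G$, and accept if $\sum_jw_jC_j<\sigma^{1/4}z|\D|$. In the first case of Theorem~\ref{thm:GL}, we accept with probability at least $\frac34$, by Lemma~\ref{lem:yes} and Markov's inequality. In the second case, we accept with probability at most $\frac14$, by Lemma~\ref{lem:no}. Hence $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{proof}

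We begin with the policy that exploits a rainbow coloring. It uses one copy of each machine.

\begin{proof}[Proof of Lemma~\ref{lem:yes}]
Give machine $(v,a)$ the color of $v$. For each job and each color $r\in\{1,\dots,g\}$, select one allowed machine of color $r$, and call it the \emph{$r$-th machine} of the job. The policy treats the stages $s=0,\dots,k$ in order, and it spends $g$ rounds of length $\sigma^{2s}$ on stage $s$. In round $r$, every machine of color $r$ runs the unstarted jobs of the stage whose $r$-th machine it is. There are at most $d$ of them, so they fit into the round unless one is long. The first long job on a machine is its \emph{blocker}. A machine with a blocker starts no further job during the rounds.

The rounds of stage $s$ end by time $2g\sigma^{2s}\le B$, and all blockers are complete by time $2B$. Jobs that were not started in the rounds are \emph{left over}. From time $2B$ on, they are run on their first machines. The total mean processing time of all jobs allowed on a machine is at most $2\sigma^{2k}+B/z\le B$. So a left-over job has conditional expected completion time at most $3B$.

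We claim that a job $j$ is left over with probability at most $2/M$. If it is, then each of its $g$ selected machines has a blocker. Moreover, if $j'$ is the blocker of a machine of color $r$, then the first $r-1$ machines of $j'$ have blockers as well. We explore these dependencies. Initially, the $g$ selected machines of $j$ are \emph{discovered}. In each step, we take the earliest discovered machine that has not been treated yet. If it has color $r$, we record its blocker and discover the first $r-1$ machines of that blocker. If one of them was discovered before, we stop with a \emph{collision}.

Without a collision, a machine of color $r$ gives rise to $2^{r-1}$ machines, itself included. The exploration then takes $2^g-1$ steps. In any case, fewer than $2^g$ machines are discovered. The recorded jobs are distinct and long, so a given sequence of $u$ jobs is recorded with probability at most $q^u$. The jobs recorded so far determine the next machine, and there are at most $(k+1)d$ candidates for its blocker. A candidate that causes a collision is also allowed on another discovered machine, so there are at most $2^g(k+1)d/M$ of these. Since $(k+1)dq=1/z$, the union bound shows that $j$ is left over with probability at most
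\[
z^{-(2^g-1)}+\sum_{u\ge1}z^{-u}\,\frac{2^g}{M}\ \le\ \frac2M .
\]

A job of stage $s$ has mean processing time $\sigma^{2s}/d+qB\le2\sigma^{2s}$. Its expected weighted completion time is therefore at most $2g+2+3B\cdot\frac2M\le2g+8$. Hence $\OPT\le(2g+8)n\le z|\D|$.
\end{proof}

For the other direction, we track how many copies of each machine are occupied by long jobs.

\begin{proof}[Proof of Lemma~\ref{lem:no}]
Define $\rho_0:=1$, $\rho_{s+1}:=\rho_s^K/z^2$ and $\theta:=\rho_{k+1}$. Then $\rho_s=z^{-2(K^s-1)/(K-1)}\ge z^{-K^s}$. By the choice of $g$ and $M$, we have $\theta\ge M^{-1/(40K(k+1))}$. For large $M$, this implies
\begin{equation}\label{eq:theta}
\sigma^{-1/2}\le\theta\le z^{-2}\qquad\text{and}\qquad KM^{-1/(20K)}\le\theta/2 .
\end{equation}
Let $\tau_s:=\sigma^{2s+1}$. \emph{Period} $0$ is $[0,\tau_0]$, and period $s\in\{1,\dots,k\}$ is $(\tau_{s-1},\tau_s]$. Call a run \emph{slow} if, for some $s$, at least $\theta|\D|$ jobs of stage $s$ start after $\tau_s$. By~\eqref{eq:theta}, a slow run has
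\[
\sum_jw_jC_j\ge\theta\sigma|\D|\ge\theta^{3/2}\sigma\cdot z|\D|\ge\sigma^{1/4}\cdot z|\D| .
\]
So it suffices to show that the run is slow with probability at least $\frac34$.

For $0\le s\le k+1$, let $F_s$ be the set of machines whose copies together start at least $s$ long jobs in periods $0,\dots,s-1$. Let $V_s$ be the set of vertices $v$ for which at least $\rho_sM$ machines $(v,a)$ lie in $F_s$. Then $V_0=V$. A long job takes more than $\tau_k$ time units, so a machine starts at most $k$ long jobs up to time $\tau_k$. Hence $V_{k+1}=\emptyset$.

Fix $s\le k$ and an edge $e$, and put $N_s:=\rho_s^K|\D|/8\ge\theta|\D|$. Call a job of stage $s$ and edge $e$ \emph{trapped} if all its allowed machines lie in $F_s$. List the outcomes, long or not, of the trapped jobs started in period $s$, in the order in which they start. Extend this list by independent coins with bias $q$. The set $F_s$ and the choice of the next job do not depend on the outcomes of unstarted jobs. So the list consists of independent coins with bias $q$. Since $z\ge8k(k+1)K|E|$,
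\[
qN_s=\frac{\rho_s^KM}{8(k+1)z|E|}\ \ge\ kK\rho_{s+1}M\ \ge\ \sqrt M .
\]
By Lemma~\ref{lem:tails}(c), the first $\lceil2N_s\rceil$ entries contain at least $qN_s$ long ones, except with probability $e^{-\sqrt M/4}$. With probability at least $\frac34$, this holds for all $s$ and $e$ simultaneously. Suppose that it does, and suppose for contradiction that the run is not slow.

We claim that every edge $e\subseteq V_s$ with $s\le k$ contains a vertex of $V_{s+1}$. By Lemma~\ref{lem:design}(b) and~\eqref{eq:theta}, at least $\rho_s^K|\D|/2=4N_s$ jobs of stage $s$ and edge $e$ are trapped. Fewer than $\theta|\D|$ of them start after period $s$. For $s\ge1$, a single copy can start at most $\tau_{s-1}d/\sigma^{2s}+1\le2d/\sigma$ jobs of stage $s$ before period $s$. Over all copies, these are at most
\[
k|V|M\cdot\frac{2d}\sigma=\frac{2k|V||E||\D|}\sigma\le\frac{z|\D|}\sigma\le\theta|\D|
\]
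jobs. So at least $2N_s$ trapped jobs start in period $s$, and at least $qN_s\ge kK\rho_{s+1}M$ of them are long. These long jobs run on at least $K\rho_{s+1}M$ different machines of $F_s$, all of which therefore lie in $F_{s+1}$. These machines belong to the at most $K$ vertices of $e$, which proves the claim.

By the claim, the $k+1$ sets $V_s\setminus V_{s+1}$ for $0\le s\le k$ are independent. They cover $V$, because $V_0=V$ and $V_{k+1}=\emptyset$. This contradicts the assumption on $G$.
\end{proof}

For policies that do not adapt the assignment, there is an unconditional bound that extends to much larger $k$. It is proved in Appendix~\ref{app:lower}.

\begin{observation}\label{obs:fixed}
For every $k$ and arbitrarily large $\Delta$, there is an instance on which every $k$-copy policy that fixes the machine of each job at time zero has cost $\Omega\big(\Delta\,(16k)^{-k}\big)\cdot\OPT$. This holds even if the copy and the order are chosen adaptively.
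\end{observation}

\section{Conclusion}\label{sec:conclusion}

We studied how machine augmentation affects stochastic min-sum scheduling on unrelated machines. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, efficient policies lose a polynomial factor with any constant number of copies. With $\Oh(\log\log\Lambda)$ copies, the loss is $\Lambda^{o(1)}$ for arbitrary distributions and weights.

Both of our bounds have an exponent of order $1/k$, but they concern different ranges. The lower bound is for fixed $k$, while the policy needs $k=\Omega(\log\log\Lambda)$. It remains open whether $\Oh(1/\varepsilon)$ copies alone allow the guarantee $\Oh(\Lambda^\varepsilon)$, and whether $\Oh(\log\log\Lambda)$ copies allow a polylogarithmic one. Our reduction uses many machines with different sets of allowed jobs. It would therefore be interesting to know what is possible on uniformly related machines, or on a fixed number of unrelated machines.

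\appendix

\section{Tools from probability theory}\label{app:tools}

\begin{lemma}[Tail bounds]\label{lem:tails}
\leavevmode
\begin{itemize}
\item[\textup{(a)}] Let $Y$ be a Poisson variable or a sum of independent indicators, with mean at most $\mu$. Then $\Pro(Y\ge r)\le\mu^r/r!\le(e\mu/r)^r$ for every integer $r\ge1$.
\item[\textup{(b)}] Let $Y$ be a sum of independent variables in $[0,a]$, with mean at most $\mu$. Then $\Pro(Y\ge x)\le2^{-x/a}$ for $x\ge2e\mu$.
\item[\textup{(c)}] Let $Y$ be a sum of independent indicators, with mean at least $\mu$. Then $\Pro(Y<\mu/2)\le e^{-\mu/8}$.
\item[\textup{(d)}] Let $Y$ be a Poisson variable with mean $\mu$, and let $\beta\ge1$ satisfy $\mu\beta\le1$. Then $\E[\beta^{(Y-1)_+}]\le\exp(\mu^2\beta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from $\E\binom Yr\le\mu^r/r!$. Parts (b) and (c) are Chernoff bounds; see~\cite[Chapter~4]{MU17}. In (d), the expectation is at most $1+\sum_{y\ge2}\beta^{y-1}\mu^y/y!\le1+\mu^2\beta$.
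\end{proof}

\begin{lemma}[Poisson domination]\label{lem:poisson}
Suppose that balls are thrown independently. Ball $j$ lands in bin $i$ with probability $p_{ij}$, and in no bin with the remaining probability. Assume that $\sum_ip_{ij}\le\frac18$ for all $j$ and $\sum_jp_{ij}\le b_i$ for all $i$. Then the experiment can be coupled with independent Poisson variables $Y_i$ of mean $2b_i$ such that every bin $i$ receives at most $Y_i$ balls.
\end{lemma}

\begin{proof}
Take independent Poisson variables $Y_{ij}$ with mean $2p_{ij}$. For fixed $j$, the events ``$Y_{ij}=1$ and $Y_{i'j}=0$ for all $i'\ne i$'' are disjoint. The event for $i$ has probability at least $2p_{ij}e^{-1/4}\ge p_{ij}$. Using additional independent randomness, place ball $j$ in bin $i$ on a part of this event that has probability exactly $p_{ij}$. Then bin $i$ receives at most $\sum_jY_{ij}$ balls. Adding an independent Poisson variable raises the mean of this sum to $2b_i$.
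\end{proof}

\section{Omitted proofs of Section~\ref{sec:upper}}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
The cost of a fixed assignment policy with fixed orders is $\sum_jw_jD_j$. This is also the cost of the same schedule in the deterministic instance with processing times $\mu_{ij}$. Let $\Phi$ be the optimum of that instance. Skutella's algorithm~\cite{Sku01} finds a schedule of cost at most $\frac32\Phi$, so it suffices to show $\Phi\le\Lambda\cdot\OPT$.

By~\cite{SSU16}, some fixed assignment policy has cost at most $(\frac{3+\Delta}2+\frac12)\,\OPT$. (To apply this result, replace forbidden pairs by a very large deterministic processing time.) This settles the case $\Delta\le\Lambda$.

If $n\le\Lambda$, assign each job $j$ to a machine that attains $\mu_j:=\min_i\mu_{ij}$, and order each machine by non-increasing $w_j/\mu_j$. If $j'$ equals or precedes $j$, then $w_j\mu_{j'}\le w_{j'}\mu_j$, and hence
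\[
w_j\mu_{j'}\le\sqrt{w_j\mu_j\cdot w_{j'}\mu_{j'}}\le\tfrac12(w_j\mu_j+w_{j'}\mu_{j'}).
\]
Summing over all such pairs gives $\Phi\le n\sum_jw_j\mu_j\le n\cdot\OPT$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
(a) Condition on the history before the slot and on $j$ joining the queue of $i$. The choices and processing times of the other jobs remain independent. Job $j$ can be abandoned for two reasons.

The first is that at least $4\omega$ other jobs in the queue are long. Their expected number is at most $b_0=12/\gamma$. By Lemma~\ref{lem:tails}(a), this has probability at most $(12/\gamma)^{4\omega}\le\gamma^{-2\omega}\le\Lambda^{-2}$.

The second is that the values $\min\{P_{ij'},T\}$ of the other jobs in the queue sum to more than $(\gamma-1)T$. This sum has mean at most $\sum_{j'}x_{ij'}(\nu_{ij'}+q_{ij'}T)\le3T$. By Lemma~\ref{lem:tails}(b), this has probability at most $2^{-(\gamma-1)}\le\Lambda^{-2}$.

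(b) We first show that the jobs started on the banks of machine $i$ in phase $t$ have expected total processing time at most $100\Lambda T$, where $T=T_t$. A job is started before its processing time is seen. So it suffices to bound the sum of $\sum_j\mu_{ij}x_{ij}$ over the slots of the phase. If $n\le\Lambda$, this sum is at most $\Lambda T$, since admissible pairs have $\mu_{ij}\le T$.

Now let $\Delta\le\Lambda$. By the Cauchy--Schwarz inequality,
\[
\mu_{ij}\le\nu_{ij}+\sqrt{\E[P_{ij}^2]\,q_{ij}}\le\nu_{ij}+\mu_{ij}\sqrt{2\Lambda q_{ij}} .
\]
If $8\Lambda q_{ij}\le1$, this gives $\mu_{ij}\le2\nu_{ij}$. Otherwise, an admissible pair has $\mu_{ij}\le T\le8\Lambda Tq_{ij}$. By the constraints of the linear program, each slot contributes at most $4T+96\Lambda T/\gamma$. The $\gamma\le\Lambda$ slots contribute at most $100\Lambda T$.

Consider a window that begins with phase $t$. Its bank was previously used only in phases $t'\le t-\omega-1$, all of which end by time $T_t/2$. The jobs started on the bank in these phases have expected total processing time at most $200\Lambda T_{t-\omega-1}\le200\,T_t/(\gamma^3\Lambda^2)$. If $i$ is stale, then one of them takes at least $T_t/2$. By Markov's inequality, this has probability at most $400/(\gamma^3\Lambda^2)\le1/\Lambda$.
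\end{proof}

\section{Omitted proofs of Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:design}]
The Margulis--Gabber--Galil graph is an explicit $8$-regular multigraph on $\mathbb Z_p^2$. The non-trivial eigenvalues of its random walk matrix have absolute value at most $5\sqrt2/8<0.89$~\cite[Section~8]{HLW06}. Take its $h$-th power for $h:=\lfloor(\log_8M)/K\rfloor$. The power has degree at most $M^{1/K}$. For large $M$, the non-trivial eigenvalues of its walk matrix are at most $\eta:=M^{-1/(20K)}$ in absolute value.

For every walk $(u_1,\dots,u_K)$ in the power, counted with multiplicity, and for all $a,b\in\mathbb Z_p^2$, put the tuple $(u_r+a+rb)_{r=1}^K$ into $\D$. There are between $M$ and $M^2$ walks, which gives the bounds on $|\D|$. For a fixed walk, any two coordinates are independent and uniform, because $p>K$. This proves (a).

For fixed $a$ and $b$, the tuple lies in $A_1\times\dots\times A_K$ if and only if $u_r\in A_r-a-rb$ for all $r$. Let $\Pi_r$ be the coordinate projection onto this shifted set, let $\Gamma$ be the walk matrix, and let $\mathbf u$ be the constant unit vector. The probability of the event is $\mathbf u^{\top}\Pi_K\Gamma\,\Pi_{K-1}\cdots\Gamma\,\Pi_1\mathbf u$. All factors have operator norm at most one, and $\|\Gamma-\mathbf u\mathbf u^{\top}\|\le\eta$. Replacing the $K-1$ factors $\Gamma$ one by one with $\mathbf u\mathbf u^{\top}$ therefore changes the value by at most $K\eta$. The resulting value is $\prod_r(|A_r|/M)$. This proves (b).
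\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:fixed}]
Let $N\ge16k$ be a multiple of $16$. Take $N$ identical machines and $n=N^2/4$ jobs of weight one. Each job takes time $1$ with probability $1/N$, and time $0$ otherwise. Thus $\Delta=N-1$. List scheduling starts all jobs at time zero, unless at least $N$ jobs take time $1$. By Lemma~\ref{lem:tails}(a), $\OPT\le N/4+n^2(e/4)^N=\Oh(N)$.

In any assignment, at least $n/2$ jobs lie on machines that have at least $N/8$ jobs. Consider such a machine. At least $k$ of the first $N/16$ jobs started on its copies take time $1$ with probability at least
\[
\binom{N/16}{k}N^{-k}\Big(1-\frac1N\Big)^{N/16}\ \ge\ \frac{15}{16}\,(16k)^{-k}.
\]
In that case, the remaining jobs of the machine start at time $1$ or later, and they are at least half of its jobs. The cost is therefore $\Omega\big(N^2(16k)^{-k}\big)$.
\end{proof}

\section{Overview of notation}\label{app:notation}

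\begin{center}
\begin{tabular}{c|l}
Section~\ref{sec:upper} & Meaning\\ \hline
$\Lambda$ & $\min\{\lceil\Delta\rceil,n\}$, but at least the constant $\Lambda_0$\\
$D_j$ & Mean completion time of $j$ in the assignment of Lemma~\ref{lem:fixed}\\
$\gamma,\ \omega$ & Number of slots per phase, number of phases per window\\
$T_t,\ \J_t$ & Start time and job set of phase $t$\\
$q_{ij},\ \nu_{ij}$ & Probability of being long, mean processing time when short\\
$c_\ell,\ b_\ell,\ Q_\ell$ & Threshold, budget and quota of level $\ell$\\
$\ell_i,\ \lambda_i$ & Level and hidden level of machine $i$\\
$Z$ & Set of stale machines\\[1ex]
Section~\ref{sec:lower} & Meaning\\ \hline
$g,\ K$ & Number of colors, bound $2g$ on the edge size\\
$M,\ \D$ & Number of machines per vertex, tuples of Lemma~\ref{lem:design}\\
$d$ & Bound on the number of jobs of one stage allowed on a machine\\
$q,\ B$ & Probability of being long, additional time of a long job\\
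$\sigma^{2s},\ \tau_s$ & Time scale of stage $s$, end of period $s$\\
$\rho_s,\ \theta$ & Density thresholds in the proof of Lemma~\ref{lem:no}
\end{tabular}
\end{center}

\end{document}
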